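# Exact radiation and energy exchange in the nonlinearly coupled KdV equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a soliton of width $\epsilon$ crossing a soliton of width one in Biello's coupled KdV model for equatorial and midlatitude Rossby waves. The formal multiple-scale analysis of Li, Biello and Li predicts precursor radiation of height $4.11\,\epsilon$, about four times the height in their simulations. We identify the missing solvability condition, construct the corrected expansion to all orders, and prove an error bound. The height is $C^R_V\epsilon$, where $C_V^R$ has a closed form and $1.033<C^R_V<1.036$. We then follow the solution for all later times and prove that the collision is inelastic. The narrow soliton gains relative amplitude of order $\epsilon^7$ and the wide soliton loses relative amplitude of order $\epsilon^2$. We determine the leading coefficient of both changes.

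## 1. Introduction

### 1.1. Atmospheric background and solitary waves

Majda and Biello [1] derived two amplitude equations of KdV type for the interaction of equatorial baroclinic and midlatitude barotropic Rossby waves. For equal dispersion coefficients, Biello [2] wrote them as

$$u_t-u_{xxx}+uu_x=\tfrac12(uv)_x,\qquad v_t-v_{xxx}+vv_x=\tfrac12(uv)_x. \tag{1}$$

If one component vanishes, the other solves KdV. It then has the solitons $K_k(x+4k^2t)$, where

$$K_k(x)=k^2K(kx),\qquad K=-12s,\qquad s=\operatorname{sech}^2 .$$

We consider the collision generated by

$$u(x,0)=K(x),\qquad v(x,0)=K_{1/\epsilon}(x-x_0),\qquad x_0\ge0. \tag{2}$$

System (1) is globally well posed in $H^m(\mathbb R)^2$ for every $m\geq0$ [5], so this solution is global and smooth. Stability of single solitary waves is studied in [4, 6].

Biello [2] observed numerically that such collisions radiate, and Li [4] measured the losses of the wide soliton for $\epsilon\ge0.2$. The closest earlier work is that of Li, Biello and Li [3]. Their formal expansion leaves a "bruise" $\epsilon C^B_UR(x)$ on $u$ and "precursor" radiation $\epsilon C^R_VR(x)$ in $v$, with shape

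$$R(x)=\frac{3\sqrt3}{2}\,\frac{\sinh x}{\cosh^3x}=\frac{\sqrt3}{16}K'(x).$$

Their value $C^B_U=-15.37$ agrees with their simulations. Their value $C^R_V=4.11$ does not, since the simulations give $1.03$ to $1.14$. They give no error estimate.

Rigorous results are available for scalar generalized KdV equations. Martel and Merle [7, 8] described collisions of a large and a small soliton and proved inelasticity for the quartic equation. Muñoz [9] treated more general nonlinearities. In those results the upper and lower bounds on the changes of speed differ by a power of the small parameter. Liu and Yang [10] recently excluded elastic quartic collisions at every speed ratio. None of these theorems covers (1).

### 1.2. Multiple-scale model and main results

Set

$$y=x+4t,\qquad \sigma(t)=x_0-4(\epsilon^{-2}-1)t.$$

Without interaction, the solitons would be at $y=0$ and $y=\sigma$. Define $t_1$ by $\sigma(t_1)=-1/\epsilon$, a time well after the crossing.

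Let $L_\perp=-\partial^2+4+6s$, and let $\phi,\psi$ be the bounded solutions of

$$L_\perp\phi=6s,\qquad L_\perp\psi=2\phi'+4\int_{-\infty}^{\xi}\phi .$$

Put $\beta=\int_{\mathbb R}\phi$ and $\lambda=(2-\beta)/3$. Then $\psi(-\infty)=0$ and $\psi(+\infty)=\beta$. Appendix A shows that, with $\Psi$ the digamma function,

$$\beta=\frac34\left[2\operatorname{Re}\Psi\Big(\frac{5+i\sqrt{23}}4\Big)-\Psi\Big(\frac12\Big)-\Psi(2)\right],\qquad 1.6637<\beta<1.6643. \tag{3}$$

Throughout, $\epsilon$ is sufficiently small and all constants are independent of $\epsilon$, $x_0$ and $t$.

**Theorem 1 (the interaction).** *For $0\le t\le t_1$ there is $\delta(t)=O(\epsilon^2+e^{-x_0})$ such that, with*

$$\xi=\frac{y-\sigma}{\epsilon}+\frac\epsilon3\big(\tanh(y-\epsilon)-1\big)+\delta(t), \tag{4}$$

*the solution of (1), (2) satisfies, uniformly in $x\in\mathbb R$,*

$$\begin{aligned}u&=K(y)+s(y)S^U(\xi)+\epsilon R(y)H^U(\xi)+O(\epsilon^2+e^{-x_0}),\\ v&=\epsilon^{-2}K(\xi)+s(y)S^V(\xi)+\epsilon R(y)H^V(\xi)+O(\epsilon^2+e^{-x_0}).\end{aligned}$$

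*The profiles are*

$$S^U=12\phi,\quad S^V=4\phi-8s,\quad H^U=-\frac{16}{\sqrt3}\psi,\quad H^V=\frac{16}{3\sqrt3}\,(1+\tanh-2s-\psi).$$

*In particular, the heights left behind the narrow soliton are*

$$C^B_U=H^U(\infty)=-\frac{16\beta}{\sqrt3},\qquad C^R_V=H^V(\infty)=\frac{16(2-\beta)}{3\sqrt3}\in(1.033,\,1.036).$$

The term $e^{-x_0}$ accounts for the initial overlap of the solitons. The radiation is resolved whenever $e^{-x_0}\ll\epsilon$.

The later evolution involves a linear problem with no parameters:

$$w_\tau+(L_\perp w)_y=0,\qquad w(y,0)=K'(y). \tag{5}$$

Appendix C shows that $m_\infty=\lim_{\tau\to\infty}\int w^2dy$ exists and is positive.

**Theorem 2 (after the interaction).** *Let $x_0\ge3\log(1/\epsilon)$. For all $t\ge t_1$,*

$$(u,v)=\big(K_{\kappa(t)}(x-x_u(t)),\;K_{k(t)/\epsilon}(x-x_v(t))\big)+r(x,t),$$

*where $x_u-x_v\ge1/(2\epsilon)$ and the following hold.*

*(i) The collision is inelastic: $C^{-1}\epsilon\le\|r\|_{H^1}\le C\epsilon$, and*

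$$k(t)=1+\frac{64}{945}(2-\beta)^2\epsilon^7+O(\epsilon^8).$$

*(ii) With $\tau=t-t_1$,*

$$\big\|r-\epsilon\lambda\, w(\cdot-x_u,\tau)\,(\tfrac13,1)\big\|_{H^1}\le C\epsilon^{3/2}(1+\tau)^{1/2}.$$

*(iii) As $\epsilon\to0$, uniformly for $t\ge t_1+\epsilon^{-1/2}$,*

$$\kappa(t)=1-\Big(\frac{\lambda^2m_\infty}{648}+o(1)\Big)\epsilon^2,\qquad \|r\|_{H^1(x<x_u)}=o(\epsilon).$$

### 1.3. Outline of the strategy

1. Sections 2.1–2.3 construct the expansion. We keep the fast-slow decomposition of [3], but let the width of the narrow soliton vary slowly. Fixing such a variation by a solvability condition is classical [11]. Our form of the phase follows [7].
2. Sections 2.4–2.5 justify the expansion by a modulated energy estimate of the type used in [7, 8].
3. Section 3 treats later times with the almost monotone localized mass and energy of [12, 13]. Relating speed changes to radiation through the conservation laws is an idea of [7, 8]. We obtain leading coefficients because our approximate solution has no incoming radiation, and its error is smaller than the outgoing radiation.
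4. Section 4 explains the value $4.11$ and compares our results with the published simulations.

### 1.4. Conserved quantities and linearized operators

Write $q=(u,v)$, $e_1=(1,0)$ and $e_2=(0,1)$. Define an inner product and a symmetric bilinear product on $\mathbb R^2$ by

$$q\cdot q=|q|^2=u^2+v^2-\tfrac23uv,\qquad q\circ q=(u^2-uv,\;v^2-uv).$$

The trilinear form $q_1\cdot(q_2\circ q_3)$ is symmetric. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and $\|\cdot\|$ for the $H^1$ norm. System (1) becomes $q_t+(-q_{xx}+\frac12q\circ q)_x=0$, and it conserves

$$M=\tfrac12\int|q|^2,\qquad E=\int\tfrac12|q_x|^2+\tfrac16\,q\cdot(q\circ q),\qquad W=E+4M .$$

For solitons, $M(K_ke_j)=96k^3$ and $E(K_ke_j)=-\frac{1152}5k^5$. Put $W_0=W(Ke_j)$.

The vectors $n_1=e_2+\frac13e_1$ and $n_2=e_1+\frac13e_2$ satisfy

$$e_j\cdot n_j=0,\quad |n_j|^2=\tfrac89,\quad e_j\circ e_j=e_j,\quad e_j\circ n_j=-\tfrac12n_j .$$

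Thus $L_j=-\partial^2+4+Ke_j\circ{}$ acts as $L_\perp$ along $n_j$, and as $L_\parallel=-\partial^2+4-12s$ along $e_j$. The operator $L_\perp$ is positive. The KdV operator $L_\parallel$ has kernel $\mathbb RK'$ and is coercive on $\{K,K'\}^\perp$ [14]. Hence, for some $\nu>0$,

$$\langle L_jz,z\rangle\ge\nu\|z\|^2-C\langle z,Ke_j\rangle^2-C\langle z,K'e_j\rangle^2 . \tag{6}$$

## 2. Asymptotic approximation of the coupled KdV equations

### 2.1. Ansatz and equations

Let $X=y/\epsilon$, $T=t/\epsilon^3$, $q=\epsilon^{-2}Q(X,T)$ and $c=4(1-\epsilon^2)$. Then $\sigma=x_0-c\epsilon T$ and

$$Q_T+\big(4\epsilon^2Q-Q_{XX}+\tfrac12Q\circ Q\big)_X=0. \tag{7}$$

We seek an approximate solution $A(X,T)=Z(\xi,y)$. Until section 2.5, the fast variable is

$$\xi=\frac{y-\sigma}\epsilon+\theta(y),\qquad \theta(y)=\frac1\epsilon\int_{x_0}^y\mu,\qquad \mu=\sum_{n\ge2}\epsilon^n\mu_n(y). \tag{8}$$

Then $\partial_T=c\,\partial_\xi$ and $\partial_X=\mathcal D:=(1+\mu)\partial_\xi+\epsilon\partial_y$. The left side of (7) becomes

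$$\mathcal E(Z)=cZ_\xi+\mathcal D\big(4\epsilon^2Z-\mathcal D^2Z+\tfrac12Z\circ Z\big).$$

With $f=K(y)$, our ansatz is

$$Z=\Phi e_2+\epsilon^2fe_1+Y,\qquad Y=\sum_{n\ge2}\epsilon^nY_n(\xi,y),$$

$$\Phi=K_{k_\mu}\Big(\frac{\xi}{1+\mu}\Big),\qquad k_\mu^2=\frac{1+\epsilon^2\mu}{1+\mu}.$$

For constant $\mu$, $\Phi e_2$ is an exact soliton. So every term of $\mathcal E(\Phi e_2)$ contains a derivative of $\mu$. Also $\mathcal E(\epsilon^2fe_1)=0$.

Define

$$\Lambda=2K+\xi K',\qquad \Gamma=K+\tfrac32\xi K',\qquad J=-3\partial_\xi^2+Ke_2\circ{} .$$

On scalar functions $J$ means $-3\partial_\xi^2+K$. Taylor expansion gives $\Phi=K-\mu\Gamma+O(\epsilon^4)$. The coefficient of $\epsilon^n$ in $\mathcal E(Z)$ is

$$\mathcal E_n=\partial_\xi L_2Y_n+J\partial_yY_{n-1}-\mu_{n-1}'\,(J\Gamma+3K'')e_2+F_n . \tag{9}$$

Here $Y_1=0$, $\mu_1=0$, and $F_n$ involves only $f$ and the $Y_i,\mu_i$ with $i\le n-2$. In particular,

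$$F_2=fK'\,e_2\circ e_1,\qquad F_3=f'K\,e_2\circ e_1,\qquad Ke_2\circ e_1=6s\,n_2-\tfrac13Ke_2 .$$

Direct differentiation, with $K''=4K+\frac12K^2$, gives

$$L_\parallel\Lambda=-8K,\quad L_\parallel(1+\tfrac18\Lambda)=4,\quad L_\parallel\tanh=4\tanh-\tfrac5{12}K',\quad JK=-12K-\tfrac12K^2. \tag{10}$$

From $\int K=-24$, $\int K^2=192$ and $\int K^3=-9216/5$ we obtain

$$\langle JK,1\rangle=192,\qquad\langle JK,\Lambda\rangle=-1920,\qquad\langle K,J\Gamma+3K''\rangle=-576. \tag{11}$$

### 2.2. Fast-slow decomposition to all orders

We use three classes of functions.

- $\mathcal Y$ consists of the smooth functions whose derivatives of all orders, including order zero, are $O(e^{-a|\cdot|})$ for every $a<2$.
- For real $d$, $\mathcal P_d$ consists of the vector functions $(1+\tanh\xi)p(\xi)+b_0(\xi)$, with $b_0\in\mathcal Y$ and $p$ a polynomial of degree at most $d$. We take $p=0$ if $d<0$.
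- $\mathcal A_d$ consists of the finite sums $\sum a_i(y)b_i(\xi)$ with $a_i\in\mathcal Y$ and $b_i\in\mathcal P_d$.

Elements of $\mathcal A_d$ decay ahead of the narrow soliton. Moreover $\partial_\xi\mathcal A_d\subset\mathcal A_{d-1}$ and $\mathcal A_d\circ\mathcal A_{d'}\subset\mathcal A_{d+d'}$.

**Lemma 3.** *If $d\ge0$, $b\in\mathcal P_{d-1}$ and $\langle b,Ke_2\rangle=0$, then $(L_2V)'=b$ has a solution $V\in\mathcal P_d$.*

*Proof.* The primitive $B=\int_{-\infty}^\xi b=(1+\tanh)p+b_0$ lies in $\mathcal P_d$ and is orthogonal to $K'e_2$. Choose the polynomial $\tilde p$ with $4\tilde p-\tilde p''=p$. Then

$$B_0=B-L_2\big[(1+\tanh)\tilde p\big]$$

lies in $\mathcal Y$ and is orthogonal to $\ker L_2=\mathbb RK'e_2$. So $L_2V_0=B_0$ has a solution in $H^2$. The formula $V_0=\frac14e^{-2|\cdot|}*(B_0-Ke_2\circ V_0)$ shows that $V_0\in\mathcal Y$. Take $V=(1+\tanh)\tilde p+V_0$. ∎

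**Proposition 4.** *There exist $Y_n\in\mathcal A_{n/3-1}$ and $\mu_n$, with $\mu_n'\in\mathcal Y$ and $\mu_n(+\infty)=0$, such that $\mathcal E_n=0$ for all $n$.*

*Proof.* By (10), the equation $\mathcal E_2=0$ is solved by

$$Y_2=-f\big(\phi\,n_2+\tfrac1{24}\Lambda e_2\big). \tag{12}$$

For the induction, give $\epsilon^i\mathcal A_d$ the weight $i-3d$. The known terms of $Y$ have weight at least 3. The operator $\partial_\xi$ raises weight by 3, and $\mathcal D$ raises it by at least 1. Therefore

$$cY_\xi,\quad\epsilon^2\mathcal DY,\quad\mathcal D^3Y,\quad\mathcal D(\epsilon^2fe_1\circ Y),\quad\mathcal D(Y\circ Y)$$

have weight at least 6. Every other term contains $\Phi$ together with $f$, $Y$ or a derivative of $\mu$. Its Taylor coefficients decay in both variables, so they belong to every $\mathcal A_d$.

Suppose that $n\ge3$ and that $Y_2,\dots,Y_{n-1}$ and $\mu_2,\dots,\mu_{n-2}$ are known. The weight count gives $J\partial_yY_{n-1}+F_n\in\mathcal A_{n/3-2}$. Define $\mu_{n-1}$ by

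$$576\,\mu_{n-1}'=-\big\langle J\partial_yY_{n-1}+F_n,\;Ke_2\big\rangle,\qquad\mu_{n-1}(+\infty)=0, \tag{13}$$

with the pairing taken in $\xi$. By (11), the sum of the last three terms of (9) is then orthogonal to $Ke_2$ for every $y$. Write this sum as $\sum a_ib_i$ with linearly independent $a_i$. Each $b_i$ is orthogonal to $Ke_2$, and Lemma 3 provides $Y_n$. ∎

### 2.3. Solving in the moving frame

#### 2.3.1. Solution of the fleeting structures

For $n=3$, equations (11)–(13) give $576\mu_2'=-(80-64)f'$. Hence

$$\mu_2=-\tfrac1{36}f=\tfrac13s(y). \tag{14}$$

The full correction at order $\epsilon^2$ is

$$Y_2-\mu_2\Gamma e_2=-f\big(\phi\,n_2+\tfrac1{18}Ke_2\big)=s(y)\,(S^U,S^V).$$

#### 2.3.2. Solution of the bruise and the precursor radiation

With (14), the equation $\mathcal E_3=0$ reads

$$\partial_\xi L_2Y_3+f'\Big[(2\phi''+4\phi)\,n_2+\big(\tfrac19K+\tfrac5{36}K''\big)e_2\Big]=0 .$$

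By (10), we may take

$$Y_3=f'\Big[-\psi\,n_2+\tfrac13\big(1+\tfrac18\Lambda+\tanh\big)e_2\Big],\qquad Y_3(+\infty,y)=f'\,(-\beta e_1+\lambda e_2). \tag{15}$$

To find $\mu_3$, note that $F_4$ is the $\epsilon^4$ coefficient of $\mathcal E(Z)$ when $Y=\epsilon^2Y_2$ and $\mu=\epsilon^2\mu_2$. The map $(\xi,\epsilon)\mapsto(-\xi,-\epsilon)$ preserves this $Z$ and reverses the sign of $\mathcal E$. So $F_4$ is odd in $\xi$ and drops out of (13). We get $576\mu_3'=16f''$, that is, $\mu_3=f'/36$. Therefore

$$Y_3-\mu_3\Gamma e_2=f'\Big[-\psi\,n_2+\tfrac13(1+\tanh-2s)e_2\Big]=R(y)\,(H^U,H^V).$$

### 2.4. Error of the approximation

From now on, truncate $Y$ at $n=12$ and $\mu$ at $n=11$. Let $0\le T\le T_1=t_1/\epsilon^3$, and write $a_\pm=\max(\pm a,0)$. The values of $\mu_2$ and $\mu_3$ give

$$\mu=\tfrac13\epsilon^2s(y-\epsilon)+O(\epsilon^4e^{-y_+}),\qquad|\theta|\lesssim\epsilon(1+y_-). \tag{16}$$

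Since $\sigma\ge-1/\epsilon$, the variable (8) satisfies $\xi_+\lesssim\epsilon^{-2}(1+|y|)$. It also satisfies

$$\min(1,e^\xi)\le\min(1,e^{3\epsilon\xi/2})\lesssim e^{1.6|y|-3\sigma_+/2}.$$

Any $b\in\mathcal A_d$ is bounded by $Ce^{-1.9|y|}(1+\xi_+)^{d_+}\min(1,e^\xi)$. Along (8), therefore,

$$|b(\xi,y)|\lesssim\epsilon^{-2d_+}e^{-|y|/4}e^{-3\sigma_+/2}. \tag{17}$$

As $Y_3,Y_4,Y_5\in\mathcal A_0$, the terms of $Y$ with $n\ge4$ are $O(\epsilon^4e^{-|y|/4}e^{-3\sigma_+/2})$.

Let $\mathcal R(X,T)$ be the residual of $A$ in (7). Its part without $\Phi$ is a finite sum of terms in $\epsilon^n\mathcal A_{n/3-2}$ with $n\ge13$. In (17) these carry a factor at most $\epsilon^8$. Its part with $\Phi$ is a Taylor remainder of size $O(\epsilon^{13}e^{-1.9|y|-|\xi|})$. The same bounds hold after applying $\mathcal D$. Taking the $L^2(dX)$ norm costs at most $\epsilon^{-1/2}$, so

$$\|\mathcal R\|\lesssim\epsilon^7e^{-\sigma_+},\qquad\int_0^T\|\mathcal R\|\lesssim\epsilon^5e^{-\sigma_+}. \tag{18}$$

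By (17), $A$ is within $O(\epsilon^{3/2})$ of a translate of $Ke_2$ in every $H^m$. Also

$$G:=A_T-cA_X=-c(\mu Z_\xi+\epsilon Z_y)\quad\text{satisfies}\quad\|G\|\lesssim\epsilon^2. \tag{19}$$

At $T=0$ put $X_0=x_0/\epsilon$. Then $\xi(X_0)=0$, $\xi_X=1+\mu$, and $|\mu|+|\mu'|\lesssim\epsilon^2e^{-3x_0/2}e^{3\epsilon|X-X_0|/2}$. Both $\Phi-K(X-X_0)$ and $\epsilon^2Y_2$ are localized near $X_0$, and have norm $O(\epsilon^2e^{-3x_0/2})$. Using (17) for the other terms gives

$$\|Q(0)-A(0)\|\lesssim\epsilon^2e^{-3x_0/2}. \tag{20}$$

**Proposition 5.** *On $[0,T_1]$ there is $\rho(T)$ such that $z=Q(\cdot+\rho,T)-A(\cdot,T)$ satisfies*

$$\|z\|\lesssim\epsilon^2e^{-x_0}+\epsilon^5,\qquad|\rho|\lesssim e^{-x_0}+\epsilon^3 .$$

*Proof.* While $z$ is small, the implicit function theorem gives a $C^1$ function $\rho$ with $\langle z,A_X\rangle=0$. Initially $|\rho|+\|z\|$ obeys the bound (20).

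Put $L_A=-\partial_X^2+4+A\circ{}$ and $P=L_Az+\frac12z\circ z$. Then

$$z_T=-P_X+cz_X+\rho'(A_X+z_X)-\mathcal R,\qquad L_AA_X=\mathcal R-G .$$

Differentiating the orthogonality condition gives $|\rho'|\lesssim\|z\|+\|\mathcal R\|$.

Let $\mathcal F=\frac12\langle L_Az,z\rangle+\frac16\langle z,z\circ z\rangle$. Since $\langle P,z_X\rangle=-\frac12\langle A_X,z\circ z\rangle$,

$$\begin{aligned}\mathcal F'&=\langle P,z_T\rangle+\tfrac12\langle A_T,z\circ z\rangle\\&=\tfrac12\langle G,z\circ z\rangle+\rho'\langle z,\mathcal R-G\rangle-\langle P,\mathcal R\rangle .\end{aligned}$$

By (18) and (19), $|\mathcal F'|\lesssim\epsilon^2\|z\|^2+\|\mathcal R\|\,\|z\|$.

Set $\eta=\epsilon^2e^{-3x_0/2}+\epsilon^5e^{-\sigma_+}$, which is nondecreasing in $T$. The quantity $M(A+z)$ is conserved, and $\frac d{dT}M(A)=\langle A,\mathcal R\rangle$. Hence $|\langle z,A\rangle|\lesssim\eta+\|z\|^2$. By (6), $\frac\nu4\|z\|^2\le\mathcal F+C\langle z,A\rangle^2$. So $m(T)=\sup_{[0,T]}\|z\|$ satisfies

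$$m(T)^2\lesssim\eta(T)^2+\epsilon^2\int_0^Tm^2 .$$

We apply Gronwall's inequality, using $\epsilon^2(T-T')=\epsilon\,(\sigma(T')-\sigma(T))/c$ and $-1/\epsilon\le\sigma\le x_0$. This gives

$$m\lesssim\epsilon^2e^{-5x_0/4}+\epsilon^5e^{-\sigma_+}.$$

Thus $z$ remains small up to $T_1$. Integrating $\rho'$, with $T_1\lesssim\epsilon^{-2}(1+x_0)$, gives the bound on $\rho$. ∎

### 2.5. Conclusion of the expansion: proof of Theorem 1

We have $q=\epsilon^{-2}(A+z)(X-\rho,T)$. By sections 2.3 and 2.4, the formulas of Theorem 1 hold with two differences. The slow variable is $y-\epsilon\rho$, and the fast variable is $\tilde\xi$, the value of (8) at $X-\rho$. Removing the shift from the slow variable costs $O(\epsilon|\rho|)$.

Let $\xi$ now denote (4), and choose $\delta$ so that $\xi$ and $\tilde\xi$ vanish at the same point. That point has $y\ge-2/\epsilon$. By (16),

$$\theta(y)=\tfrac\epsilon3\big(\tanh(y-\epsilon)-\tanh(x_0-\epsilon)\big)+O\big(\epsilon^3(1+y_-)\big),$$

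so $\delta=O(\epsilon^2+e^{-x_0})$.

Equation (16) also gives $\partial_X(\tilde\xi-\xi)=O(\epsilon^4+\epsilon^3|\rho|)$. Hence $|\tilde\xi-\xi|\lesssim(\epsilon^4+\epsilon^3|\rho|)|\xi|$. The derivatives of all the fast profiles decay exponentially, so replacing $\tilde\xi$ by $\xi$ costs $O(\epsilon^2+\epsilon|\rho|)$. ∎

## 3. Radiation and energy exchange after the interaction

In this section $x_0\ge3\log(1/\epsilon)$, so Proposition 5 gives $\|z\|\lesssim\epsilon^5$ and $|\rho|\lesssim\epsilon^3$. We call a quantity *negligible* if it is $O(e^{-a/\epsilon})$ for some $a>0$.

### 3.1. Stability of one solitary structure

Near the translates of $Ke_j$, the implicit function theorem gives a locally unique decomposition

$$Q=K_k(\cdot-a)e_j+z,\qquad z\perp K_k(\cdot-a)e_j,\quad z\perp K_k'(\cdot-a)e_j, \tag{21}$$

with $k$ and $a$ smooth in $Q\in H^1$. The Jacobian is invertible because $\langle\Lambda,K\rangle=288$ and $\langle\Lambda,K'\rangle=0$. Orthogonality and the soliton equation give

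$$M(Q)=96k^3+M(z),\qquad E(Q)=-\tfrac{1152}5k^5+E(z)+\tfrac12\langle K_k(\cdot-a)e_j,z\circ z\rangle. \tag{22}$$

**Lemma 6.** *Let $\alpha$ be small. Suppose a continuous curve $Q$ in $H^1$ starts within $\alpha$ of a translate of $Ke_j$ and satisfies $|M(Q)-96|+|W(Q)-W_0|\le\alpha^2$. Then (21) holds along the whole curve, with $\|z\|\lesssim\alpha$ and $|k-1|\lesssim\alpha^2$.*

*Proof.* By (22), $|k-1|\lesssim\alpha^2+\|z\|^2$. With $L_j$ centred at $a$,

$$W(Q)-W_0=\tfrac12\langle L_jz,z\rangle+O\big((k-1)^2+|k-1|\,\|z\|^2+\|z\|^3\big). \tag{23}$$

The claim follows from (6) and continuity. ∎

Let $\Omega(x)=(1+e^x)^{-1}$. Write $M_\omega$ and $E_\omega$ for $M$ and $E$ with a weight $\omega$ in the integrand, and put $\mathcal N=\int\omega(|z|^2+|z_x|^2)$. The next lemma is proved in Appendix B.

**Lemma 7.** *(a) There is $c_0>0$ with the following property. If $Q$ solves (1) and $\omega=\Omega(x-b+2t)$, then the time derivatives of $M_\omega(Q)$ and $(E_\omega+M_\omega)(Q)$ are at most*

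$$C\int_{|Q|>c_0}|\omega_x|\,|Q|\,(|Q|^2+|Q_x|^2).$$

*(b) Let $Q_0,Q_1$ have decompositions (21) with $\|z_i\|+|k_i-1|$ small. Let $\omega_i=\Omega(x-a_i-\ell_i)$, where $\ell_i\ge\ell$ and $\ell$ is large. Suppose that neither $M_\omega$ nor $E_\omega+M_\omega$ increases by more than $\eta\geq0$ from $i=0$ to $i=1$. Then*

$$\mathcal N_1+|k_1-k_0|\lesssim\mathcal N_0+\eta+e^{-\ell}.$$

### 3.2. The narrow soliton

At $T=T_1$ the narrow soliton is near $y=-1/\epsilon$, where $\mu$ is constant up to a negligible error. So $\Phi$ differs negligibly in $H^1$ from an exact soliton.

The rest of $A$ is $\epsilon^2h_*(y)$, where $h_*=fe_1+\epsilon^{-2}Y$. By (17), $|h_*|+\epsilon|h_*'|\lesssim e^{-|y|/4}$. For $y\ge-1/(2\epsilon)$ we have $\xi\ge\epsilon^{-2}/3$, so each fast profile is a polynomial in $\xi$ up to a negligible error. Differentiating that polynomial in $y$ costs $\epsilon^{-1}$, but lowers its degree and so gains $\epsilon^2$ in (17). Thus (15) gives

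$$h_*=Ke_1+\epsilon K'(-\beta e_1+\lambda e_2)+O(\epsilon^2)\quad\text{in }H^1(dy). \tag{24}$$

The function $\tilde Q(X,T)=\epsilon^2q(\epsilon X,\epsilon^3T)$ solves (1), and at each time it is a translate of $Q$. The initial overlap contributes $O(\epsilon^2e^{-2x_0})=O(\epsilon^8)$ to its invariants. Hence

$$M(\tilde Q)=96(1+\epsilon^3)+O(\epsilon^8),\qquad E(\tilde Q)=-\tfrac{1152}5(1+\epsilon^5)+O(\epsilon^8). \tag{25}$$

Apply Lemma 6 for $T\ge T_1$, with $j=2$ and $\alpha=C\epsilon^{3/2}$. This defines $k$, $x_v=\epsilon a$ and

$$h=q-K_{k/\epsilon}(x-x_v)e_2 .$$

Differentiating the orthogonality conditions gives $|k_T|+|a_T+4|\lesssim\epsilon^{3/2}$.

At $T_1$, the exact soliton approximating $\Phi$ satisfies those conditions up to $O(\epsilon^5)$. So the remainder in (21) equals a translate of $\epsilon^2h_*$, up to $O(\epsilon^5)$ in $H^1(dX)$. Take

$$\omega=\Omega\big(X-a(T_1)-\tfrac12\epsilon^{-2}+2(T-T_1)\big).$$

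The front of this weight starts midway between the solitons, so $\mathcal N(T_1)\lesssim\epsilon^{10}$.

The front stays at distance at least $\frac12\epsilon^{-2}+T-T_1$ from $a(T)$, while $|\tilde Q|>c_0$ only within a bounded distance of $a(T)$. The bound in Lemma 7(a) therefore has negligible integral over $[T_1,\infty)$. Lemma 7(b) gives

$$\mathcal N(T)+|k(T)-k(T_1)|\lesssim\epsilon^{10}\qquad(T\ge T_1). \tag{26}$$

### 3.3. Energy exchange: proof of Theorem 2(i)

From here on, norms are taken in the variable $x$. Rescaling (22) and using (25) and (26), we find

$$\begin{aligned}M(h)&=96-96\,\epsilon^{-3}(k^3-1)+O(\epsilon^5),\\ E(h)&=-\tfrac{1152}5+\tfrac{1152}5\,\epsilon^{-5}(k^5-1)+O(\epsilon^3).\end{aligned} \tag{27}$$

The errors in (25) do not depend on time. So $M(h)$ and $E(h)$ vary by only $O(\epsilon^5)$ on $[t_1,\infty)$.

An error $O(\epsilon^5)$ for $\tilde Q$ in $H^1(dX)$ is an error $O(\epsilon^{5/2})$ for $q$ in $H^1(dx)$. Since $e_2=n_1-\frac13e_1$, equation (24) yields

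$$h(t_1)=\big(Ke_1+\epsilon\lambda K'n_1\big)\big(y-\epsilon(\beta+\tfrac13\lambda)\big)+O(\epsilon^2)\quad\text{in }H^1. \tag{28}$$

Because $L_\perp=L_\parallel+18s$ and $L_\parallel K'=0$,

$$I:=\langle L_\perp K',K'\rangle=18\cdot576\int_{-1}^1(1-\zeta^2)^2\zeta^2\,d\zeta=\frac{55296}{35}.$$

The soliton $Ke_1$ is a critical point of $W$, and $n_1\perp e_1$. Hence, first at $t_1$ and then for all $t\ge t_1$,

$$M(h)=96+O(\epsilon^2),\qquad W(h)-W_0=\tfrac49\lambda^2I\epsilon^2+O(\epsilon^3). \tag{29}$$

Lemma 6 gave $|k-1|\lesssim\epsilon^3$, so (27) also implies

$$W(h)-W_0=1152\,\epsilon^{-5}(k-1)\big(1+O(\epsilon^2)\big)+O(\epsilon^3).$$

Comparing the two expressions gives $k-1=\frac{64}{105}\lambda^2\epsilon^7+O(\epsilon^8)$, which is the stated formula.

Now apply Lemma 6 to the curve $h$, with $j=1$ and $\alpha=C\epsilon$. We obtain $h=K_\kappa(x-x_u)e_1+r$, with $\|r\|\lesssim\epsilon$ and $|\kappa-1|\lesssim\epsilon^2$. By (23) and (29),

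$$\langle L_1r,r\rangle=\tfrac89\lambda^2I\epsilon^2+O(\epsilon^3). \tag{30}$$

Since $\lambda\ne0$ by (3), this gives $\|r\|\gtrsim\epsilon$.

It remains to check the separation. The function $h$ solves (1) with a source term. That source has size at most a power of $1/\epsilon$ and decays like $e^{-|x-x_v|/\epsilon}$. While $x_u-x_v\ge1/(2\epsilon)$, it contributes negligibly to the differentiated orthogonality conditions, which give $|x_u'+4|\lesssim\epsilon$. The separation starts at $\epsilon^{-1}+O(1)$, and $x_v'\le-3\epsilon^{-2}$. So it increases for all time. ∎

### 3.4. Evolution of the radiation: proof of Theorem 2(ii)

The next lemma is proved in Appendix C.

**Lemma 8.** *The solution of (5) satisfies $\langle L_\perp w,w\rangle=I$. Uniformly in $\tau\ge0$, it is bounded in every $H^m$, and each $\partial_y^iw$ is $O(e^{-y_-/4})$. For $0<a\le1$,*

$$\int_0^\infty\!\!\int e^{-ay}(w^2+w_y^2)\,dy\,d\tau\le C/a. \tag{31}$$

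*The limit $m_\infty$ exists and is positive.*

Centre $K$, $L_1$ and $w$ at $x_u(t)$. Write $h=(h_u,r_v)$, where $r_v$ is also the second component of $r$. Put

$$\vartheta=L_\perp w,\qquad B(t)=\int r_v\vartheta\,dx .$$

Then $\langle L_1r,wn_1\rangle=\frac89B$. By (28), $B(t_1)=\epsilon\lambda I+O(\epsilon^2)$.

Equation (5) gives $\vartheta_t=\vartheta_{xxx}+(\frac12K-4-x_u')\vartheta_x$. By Lemma 8, the source in the equation for $h$ pairs negligibly with $\vartheta$. Up to that error,

$$B'=\int r_v\vartheta_x\Big[\tfrac12r_v-\tfrac12(h_u-K)-(4+x_u')\Big]dx=O(\epsilon^2).$$

Combining this with (30) gives

$$\big\langle L_1(r-\epsilon\lambda wn_1),\,r-\epsilon\lambda wn_1\big\rangle=\tfrac{16}9\epsilon\lambda\,(\epsilon\lambda I-B)+O(\epsilon^3)=O\big(\epsilon^3(1+\tau)\big).$$

The projections of $r-\epsilon\lambda wn_1$ on $Ke_1$ and $K'e_1$ are $O(|\kappa-1|\,\|r\|)=O(\epsilon^3)$. The claim now follows from (6). ∎

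### 3.5. The wide soliton: proof of Theorem 2(iii)

Let $\ell=3\log(1/\epsilon)$. By (31), there is $\tau_2\in[\frac12\epsilon^{-1/2},\epsilon^{-1/2}]$ at which

$$\int e^{-y/\ell}(w^2+w_y^2)\,dy\lesssim\ell\,\epsilon^{1/2}.$$

Put $t_2=t_1+\tau_2$ and $\omega=\Omega\big(x-x_u(t_2)-\ell+2(t-t_2)\big)$. Let $\mathcal N$ now refer to the remainder $r$. Since $\Omega(y-\ell)\le e^{1-y/\ell}$, part (ii) gives $\mathcal N(t_2)\lesssim\ell\epsilon^{5/2}$.

Apply Lemma 7(a) to $q$. The set $\{|q|>c_0\}$ lies within a bounded distance of $x_u$ and $x_v$. The part near $x_u$ contributes $O(e^{-\ell-(t-t_2)})$, and the part near $x_v$ has negligible time integral. So $M_\omega(q)$ and $(E_\omega+M_\omega)(q)$ increase by at most $O(\epsilon^3)$ after $t_2$.

The same is true for $h$. Indeed, $M_\omega(q)-M_\omega(h)$ differs negligibly from $M(q)-M(h)$, which varies by $O(\epsilon^5)$, and likewise for $E$. Lemma 7(b), applied to $h$, gives

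$$\mathcal N(t)+|\kappa(t)-\kappa(t_2)|\lesssim\ell\,\epsilon^{5/2}\qquad(t\ge t_2).$$

This proves the claim about $r$.

Finally, (27) and part (i) give $M(h)=96+O(\epsilon^4)$. By (22) and part (ii),

$$1-\kappa(t_2)=\frac1{576}\int|r(t_2)|^2+O(\epsilon^4)=\frac{\lambda^2\epsilon^2}{648}\int w(y,\tau_2)^2dy+O(\epsilon^{9/4}).$$

The last integral tends to $m_\infty$ as $\epsilon\to0$. ∎

## 4. Comparison to published numerical simulations

The expansion in [3] keeps the width and speed of the narrow soliton fixed, which amounts to taking $\mu=0$. Then (12) gives the profile $S^V=4\phi+\frac12\Lambda$. Substituting it in their boundary formula gives

$$-\frac{4\sqrt3}9\int\big(4\phi+\tfrac12\Lambda\big)=\frac{16(3-\beta)}{3\sqrt3}\approx4.11,$$

which is their prediction.

With $\mu=0$, however, $\langle\mathcal E_3,Ke_2\rangle=16f'$ for every bounded $Y_3$. The next equation of the hierarchy therefore has no bounded solution. Condition (13) removes this obstruction and replaces $3-\beta$ by $2-\beta$. No such condition arises for $L_\perp$, which explains why the predictions of [3] for $u$ are correct.

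The last column below is quoted from Tables 1 and 2 of [3], at the smallest $\epsilon$ listed there.

| Quantity | Prediction in [3] | Theorem 1 | Simulation in [3] |
|---|---|---|---|
| $C^B_U$ | $-15.37$ | $-15.37$ | $-15.66$ to $-15.31$ |
| $C^R_V$ | $4.11$ | $1.033$ to $1.036$ | $1.04$ to $1.10$ |
| Central trough $S^V(0)$ | $-9.77$ | $-5.77$ | $-5.76$ to $-5.74$ during interaction |

The entry $-5.77$ is our identity $S^V(0)=\frac13S^U(0)-8$, evaluated with the value $S^U(0)=6.68$ from [3].

For $\epsilon\ge0.2$, Li [4] fitted exponents between about $2.5$ and $5.6$ to three measures of the wide soliton's loss, and cautioned against extrapolating them. Theorem 2(iii) shows that the exponent of the eventual loss is $2$ as $\epsilon\to0$.

## 5. Conclusion

### 5.1. Theoretical contribution

Equation (15) explains the precursor radiation. To first order, the narrow soliton translates $u$ by $\beta\epsilon$. It translates $v-\frac13u$ by the usual KdV phase shift $2\epsilon$. Since $\beta\ne2$, the two translations leave $\epsilon\lambda K'$ in $v$.

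This precursor then scatters from the wide soliton according to (5), producing radiation in $u$ and $v$ in the ratio $1:3$. That proves, in quantitative form, the sequence of events proposed in [3].

### 5.2. Back to the atmospheric model

In this model a narrow Rossby solitary wave permanently weakens a broad wave of the other family, while its own amplitude increases very slightly. Our results concern equal dispersion coefficients and small $\epsilon$, and the smallness threshold is not explicit. The constant $m_\infty$ is determined by (5), but we have no closed form for it.

## Appendix A. Derivation of the right boundary values

Let $\zeta=\tanh\xi$ and $N=n(n+1)$. The associated Legendre functions $p_n=(1-\zeta^2)P_n''(\zeta)$, $n\ge2$, form a complete orthogonal system in $L^2(d\zeta)=L^2(s\,d\xi)$. They satisfy

$$(-\partial_\xi^2+4)p_n=Ns\,p_n,\qquad\int p_n\,d\zeta=2\big(1+(-1)^n\big),\qquad\int p_n^2\,d\zeta=\frac{2N(N-2)}{2n+1}.$$

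Testing $L_\perp\phi=6s$ against $p_n$ gives $(N+6)\int\phi p_n\,d\zeta=6\int p_n\,d\zeta$. Integrating the same equation gives $4\beta=12-6\int\phi\,d\zeta$. By Parseval's identity,

$$\beta=3-9\sum_{n=2,4,\dots}\frac{g_n}{N+6},\qquad g_n=\frac{8(2n+1)}{N(N-2)}=\frac4{(n-1)n}-\frac4{(n+1)(n+2)}.$$

The seven terms with $n\le14$ have sum between $0.148414$ and $0.148415$. By telescoping, the rest is positive and less than $1/(60\cdot278)$. This proves the bounds in (3).

Telescoping also gives $\sum g_n=2$, so

$$\beta=\frac32\sum_{n=2,4,\dots}\left[\frac1{n-1}+\frac1{n+2}-2\operatorname{Re}\frac1{n+\frac12+\frac i2\sqrt{23}}\right].$$

Setting $n=2j+2$ and using the series for the digamma function gives the closed form in (3).

## Appendix B. Proof of Lemma 7

(a) Put $\Pi=-Q_{xx}+\frac12Q\circ Q$. Since $\omega_t=2\omega_x$, integration by parts gives

$$\frac{dM_\omega}{dt}=\int\omega_x\Big(|Q|^2+\tfrac32|Q_x|^2+\tfrac13Q\cdot(Q\circ Q)\Big)-\tfrac12\int\omega_{xxx}|Q|^2,$$

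$$\begin{aligned}\frac{dE_\omega}{dt}={}&\int\omega_x\Big(|Q_x|^2+|Q_{xx}|^2+\tfrac12|\Pi|^2+\tfrac13Q\cdot(Q\circ Q)+Q\cdot(Q_x\circ Q_x)\Big)\\&-\tfrac12\int\omega_{xxx}|Q_x|^2 .\end{aligned}$$

We have $\omega_x<0$ and $|\omega_{xxx}|\le|\omega_x|$. Where $|Q|\le c_0$, the quadratic terms absorb the cubic ones, both in the first identity and in the sum of the two.

(b) Drop the index $i$ and translate so that $a=0$. Since $1-\omega\le e^{x-\ell}$, the identities (22) localize to

$$M_\omega(Q)=96k^3+M_\omega(z)+O(e^{-\ell}),$$

$$E_\omega(Q)=-\tfrac{1152}5k^5+E_\omega(z)+\tfrac12\int\omega K_ke_j\cdot(z\circ z)+O(e^{-\ell}).$$

We next localize (6). Let $0\le\chi\le1$ equal one for $x\le\ell/4$ and zero for $x\ge\ell/2$, with $|\chi'|\lesssim1/\ell$. Below, $o(1)$ refers to $\ell\to\infty$ and $k\to1$.

By orthogonality and $1/\omega\le1+e^x$, the squared projections of $\chi z$ on $Ke_j$ and $K'e_j$ are $o(1)\mathcal N$. Applying (6) to $\chi z$ gives, for some $\nu'\in(0,1)$,

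$$\int\chi^2Ke_j\cdot(z\circ z)\ge-(1-\nu')\int\omega(|z_x|^2+4|z|^2)-o(1)\mathcal N .$$

Replacing $\chi^2K$ by $\omega K_k$ costs $o(1)\mathcal N$. So the quadratic part of $E_\omega+4k_0^2M_\omega$ is at least a positive multiple of $\mathcal N$. The cubic part is $O(\|z\|\mathcal N)$.

Put $\eta'=\mathcal N_0+\eta+e^{-\ell}$. The functional

$$E_\omega+4k_0^2M_\omega=(E_\omega+M_\omega)+(4k_0^2-1)M_\omega$$

increases by at most $C\eta$, and its soliton part is stationary at $k=k_0$. Hence

$$\mathcal N_1\lesssim\eta'+(k_1-k_0)^2 .$$

Near $k=1$, the function $96k^3$ has positive derivative and $96k^3-\frac{1152}5k^5$ has negative derivative. The two hypotheses therefore bound $k_1-k_0$ from opposite sides, giving $|k_1-k_0|\lesssim\eta'+\mathcal N_1$. Combining the two inequalities and absorbing the square proves (b). ∎

## Appendix C. Proof of Lemma 8

Each $\partial_\tau^iw$ solves the equation in (5), so $\langle L_\perp\partial_\tau^iw,\partial_\tau^iw\rangle$ is conserved. All time derivatives of $w$ are thus bounded in $H^1$. The identity $w_{yyy}=w_\tau+((4+6s)w)_y$ and its time derivatives then give bounds in every $H^m$, by induction.

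For a weight $\omega(y)$,

$$\frac d{d\tau}\int\omega w^2=\int\Big[3\omega'w_y^2+(4\omega'-\omega''')w^2+6(\omega's-\omega s')w^2\Big]. \tag{32}$$

Take $\omega=e^{-ay}-1$. The unbounded weight is justified by truncation, as in [15]. Since $\omega s'\ge0$ and $a\le1$, the right side is at most $-3a\int e^{-ay}(w^2+w_y^2)$.

As $\int w^2$ is bounded, this proves (31). It also bounds $\int e^{-y}w^2$ uniformly in time. Interpolating with the $H^m$ bounds gives the pointwise decay.

With $\omega=1$, (32) reads $\frac d{d\tau}\int w^2=-6\int s'w^2$. This is integrable in time by (31), so $m_\infty$ exists. Finally,

$$0<I=\langle L_\perp w,w\rangle\le\|L_\perp w\|_{L^2}\|w\|_{L^2}\le C\|w\|_{L^2},$$

so $m_\infty>0$. ∎
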